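# Commuting $q$-Difference Operators for Multiplicity Free Spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The eigenvalues of the Capelli operators on a multiplicity free space are values of polynomials which can be characterized by their zeros. In [Kn2], Knop encoded such a space in a structure $(\Gamma,\Sigma,W,\ell)$ obeying nine axioms **C1**–**C9**. His main theorem says that the polynomials attached to any such structure diagonalize a commutative algebra of difference operators. Eight of the axioms are finite combinatorial conditions. The ninth postulates that the polynomials exist for one value of the parameters. The sequel [Kn4] adds, among other things, an evaluation formula and a symmetry.

For the classical series of structures, the whole theory is the limit $q\to1$ of a richer one. This is the theory of interpolation Macdonald polynomials, due to Knop [Kn1], Sahi [Sa] and Okounkov [Ok1], and related to quantum Capelli operators in [LSS]. I know of no such deformation for the remaining series in Knop's tables, including the semisymmetric polynomials of [Kn3]. Okounkov's $q$-polynomials of type BC are of a different kind: they satisfy no rational $q$-difference equation [Ok2], unless the operators are allowed to shift a parameter [Ra].

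In this paper we construct the $q$-deformation for all structures, and we remove the ninth axiom. Assuming only **C1**–**C8**, we define a filtered algebra $\mathcal R$ of $W$-invariant Laurent polynomials and points $\bar\lambda$ of a torus, depending on parameters $q$ and $t=(t_\omega)$. We prove the following.

* There is a unique $p_\lambda\in\mathcal R$ of degree at most $\ell(\lambda)$ with $p_\lambda(\bar\mu)=\delta_{\lambda\mu}$ for $\ell(\mu)\le\ell(\lambda)$ (Theorem 5.2).
* For every $h\in\mathcal R$ there is a $q$-difference operator $D_h$ of order $\deg h$. These operators commute, and $D_h(p_\lambda)=h(\bar\lambda^{-1})p_\lambda$. This is the main result (Theorem 6.3).
* For complex parameters with $q$ not a root of unity, all $p_\lambda$ exist exactly when the points $\bar\lambda$ lie in distinct $W$-orbits. The eigenvalue equations then persist (Theorem 7.3).
* Axiom **C9** follows from the others (Theorem 8.1), and Knop's polynomials and operators are the limits of ours for $q\to1$ (Theorem 8.2).

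The evaluation formula and the symmetry deform as well (Theorem 7.1). None of the proofs goes case by case.

The main difficulty is to find the right notions of polynomial and degree. In the semisymmetric case, for instance, $\mathcal R$ is larger than the ring of semisymmetric polynomials, and $x_1+x_3+\cdots$ has degree two. We read the degree off the spectrum of a first order operator. To show that it is compatible with multiplication, we study the flow of a real vector field. The additive version of this flow yields **C9**.

The overall plan is taken from [Kn2]: one starts from an Euler operator with a cut-off property and then turns Pieri rules into difference equations. Further borrowed arguments are credited where they occur.

Two questions remain open here. The verification of the axioms for multiplicity free spaces, [Kn2] Theorem 7.2, still depends on their classification. Also, we give no interpretation of the new polynomials in terms of quantum groups.

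## 2. The data and eight axioms

Let $\Gamma\ne0$ be a lattice with a finite basis $\Sigma$, let $W\subseteq\operatorname{Aut}\Gamma$ be a finite group, and let $\ell\in\Gamma$. Put $V:=\operatorname{Hom}(\Gamma,\mathbb C)$. It contains the dual lattice $\Gamma^\vee$, the dual basis $\Sigma^\vee$, and their real span $V_{\mathbb R}$. We write $\mathcal P$ for the polynomial functions on $V$, and
$$\Lambda_+:=\mathbb N\Sigma^\vee,\qquad C:=\mathbb R_{\ge0}\Sigma^\vee,\qquad \Sigma_1^\vee:=\{\eta\in\Sigma^\vee\mid\ell(\eta)=1\},\qquad \Lambda_1:=W\Sigma_1^\vee.$$
The interior of $C$ is $C^\circ$, and $\Lambda$ is the monoid generated by $\Lambda_1$. Our standing assumptions are the first eight axioms of [Kn2].

**C1.** $W$ is a reflection group.

Let $\Delta\subseteq\Gamma$ be its root system consisting of primitive vectors. Put $\Phi:=W\Sigma$, $\Delta^+:=\Delta\cap\mathbb N\Sigma$ and $\Phi^+:=\Phi\cap\mathbb N\Sigma$.

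**C2.** $\Delta=\Delta^+\cup(-\Delta^+)$.

**C3.** $\Phi\subseteq\Phi^+\cup(-\Phi^+)$.

**C4.** $\ell$ is fixed by $W$.

**C5.** $\ell=\sum\Phi^+-\sum\Delta^+$.

**C6.** $\ell$ is positive on $\Sigma^\vee$.

**C7.** On $\Sigma_1^\vee$, the elements of $\Delta\cup\Phi$ take only the values $0,\pm1$.

**C8.** A $W$-invariant linear form vanishing on $\Sigma_1^\vee$ is zero.

By **C2**, the cone $C$ lies in the closed dominant chamber. By **C3**, the $W$-stable set $\Psi:=\Phi\cup(-\Phi)$ is the disjoint union of $\Phi^+$ and $-\Phi^+$. For $\eta\in\Lambda_1$ we have $\ell(\eta)=1$, and $\Psi\cup\Delta$ takes only the values $0,\pm1$ at $\eta$. Put
$$\Phi(\eta):=\{\omega\in\Psi\mid\omega(\eta)=1\},\qquad\Delta(\eta):=\{\alpha\in\Delta\mid\alpha(\eta)=1\}.$$

**2.1. Lemma.** *Let $\eta\in\Lambda_1$.*

*a) $\Phi(\eta)\subseteq\Phi$ and $|\Phi(\eta)|=|\Delta(\eta)|+1$.*

*b) $|\Phi(\eta)\setminus\Phi^+|=|\Delta(\eta)\setminus\Delta^+|$.*

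*c) If $\lambda\in\Lambda_+$ and $\lambda-\eta\notin\Lambda_+$, then some $\omega\in\Sigma\cap\Phi(\eta)$ vanishes at $\lambda$.*

*Proof:* For a) we may take $\eta\in\Sigma_1^\vee$. Then $\Phi(\eta)\subseteq\Phi^+$ and $\Delta(\eta)\subseteq\Delta^+$, and we evaluate **C5** at $\eta$. For general $\eta$, the same evaluation gives
$$1=|\Phi(\eta)|-2|\Phi(\eta)\setminus\Phi^+|-|\Delta(\eta)|+2|\Delta(\eta)\setminus\Delta^+|,$$
whence b). In c) there is $\omega\in\Sigma$ with $0\le\omega(\lambda)<\omega(\eta)\le1$. $\square$

We recall the additive theory, marking its objects by a superscript $0$. Let $V_0$ consist of those $\rho\in V$ for which the function $\omega\mapsto\omega(\rho)$ on $\Sigma$ extends to a $\pm W$-invariant function $\omega\mapsto k_\omega$ on $\Psi$. The set $V_0\cap C^\circ$ contains $\sum\Sigma^\vee$ and is Zariski dense in $V_0$. For $\rho\in V_0$ put
$$f^0_\eta(z):=\frac{\prod_{\omega\in\Phi(\eta)}(\omega(z)-k_\omega)}{\prod_{\alpha\in\Delta(\eta)}\alpha(z)},\qquad L^0:=\sum_{\eta\in\Lambda_1}f^0_\eta T_\eta,$$
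where $(T_\eta g)(z)=g(z-\eta)$. Knop's last axiom, which we do **not** assume, is:

**C9.** For some $\rho\in V_0$ with $\alpha(\rho)\notin\mathbb Z_{\le0}$ for all $\alpha\in\Delta^+$, each $\lambda\in\Lambda_+$ admits exactly one $p^0_\lambda\in\mathcal P^W$ of degree $\ell(\lambda)$ with $p^0_\lambda(\rho+\mu)=\delta_{\lambda\mu}$ for $\mu\in\Lambda_+$, $\ell(\mu)\le\ell(\lambda)$.

Under **C1**–**C9**, Theorems 3.6 and 5.8 of [Kn2] say the following. The $p_\lambda^0$ exist whenever $\alpha(\rho)\notin\mathbb Z_{<0}$ for all $\alpha\in\Delta^+$. For $h\in\mathcal P^W$, the series $D^0_h:=\exp(\operatorname{ad}L^0)(h)$ terminates. These operators commute, and $D^0_h(p^0_\lambda)=h(\rho+\lambda)p^0_\lambda$.

The next identity comes from [Kn2] Proposition 3.4. We include the argument to show that **C9** plays no role in it.

**2.2. Lemma.** *We have $\sum_{\eta\in\Lambda_1}f^0_\eta=\ell-\ell(\rho)$. Moreover $\Lambda_+\subseteq\Lambda$. In particular, $\Lambda_1$ spans $V$.*

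*Proof:* The sum is $W$-invariant and becomes a polynomial when multiplied by $\prod\Delta^+$. Hence it is a polynomial. It is homogeneous of degree one in $(z,\rho)$, so it equals $\ell'(z)+a(\rho)$ with $\ell'$ linear and invariant.

Let $\rho\in V_0\cap C^\circ$ and $\lambda\in\Lambda_+$. By 2.1c), $f^0_\eta(\rho+\lambda)=0$ unless $\lambda-\eta\in\Lambda_+$. For $\lambda=0$ we obtain $a(\rho)=-\ell'(\rho)$. For $\lambda\in\Sigma_1^\vee$ we obtain $\ell'(\lambda)=f^0_\lambda(\rho+\lambda)$, which tends to $1$ as $\rho\to0$. So $\ell'=\ell$ by **C8**.

If $\lambda\ne0$, the sum does not vanish at $\rho+\lambda$. Hence $\lambda-\eta\in\Lambda_+$ for some $\eta\in\Lambda_1$, and $\lambda\in\Lambda$ by induction on $\ell(\lambda)$. $\square$

Our estimates will come from
$$J(z):=\sum_{\omega\in\Phi^+}|\omega(z)|-\sum_{\alpha\in\Delta^+}|\alpha(z)|,\qquad z\in V_{\mathbb R},$$
a variant of the function $j$ in the proof of [Kn2] Theorem 6.4.

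**2.3. Lemma.** *$J(z)\ge\ell(z)$, with equality if and only if $z\in WC$.*

*Proof:* The two sums in $J$ are half the corresponding sums over $\Psi$ and $\Delta$. So $J$ is $W$-invariant, and we may take $z$ dominant. Then **C5** gives $J(z)-\ell(z)=\sum_{\omega\in\Phi^+}(|\omega(z)|-\omega(z))$. This is non-negative, and it vanishes exactly for $z\in C$. $\square$

## 3. The $q$-difference Euler operator

Choose an indeterminate $q$ and one indeterminate $t_\omega$ for each $\pm W$-orbit in $\Psi$. Let $\mathbb F:=\mathbb C(q,t)$. The group algebra $\mathbb F[\Gamma]$, with basis $x^\gamma$, is the coordinate ring of a torus. On its rational functions we have the involution $g^-(x):=g(x^{-1})$ and the automorphisms
$$T_\tau(x^\gamma):=q^{-\gamma(\tau)}x^\gamma,\qquad\tau\in\Gamma^\vee.$$
For $\xi\in V_{\mathbb R}$, let $\deg_\xi g$ be the maximum of $\gamma(\xi)$ over the monomials $x^\gamma$ of $g$. Extend it to rational functions by $\deg_\xi(g/g')=\deg_\xi g-\deg_\xi g'$. It is invariant under all $T_\tau$.

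For $\mu\in\Gamma^\vee$ we define a point $\bar\mu$ of the torus by
$$\bar\mu^{\,\omega}:=q^{\omega(\mu)}t_\omega\quad(\omega\in\Sigma),\qquad\varrho:=\bar0.$$
Three properties of these points will be used.

* We have $\bar\mu^\alpha\ne1$ for all roots $\alpha$, since the total degree of $\bar\mu^\alpha$ in $t$ is not zero.
* If $\mu$ runs through a translate of $\Lambda_+$, the points $\bar\mu$ are Zariski dense. Note that the intersection of two translates is again one.
* The $\bar\lambda$ with $\lambda\in\Lambda_+$ lie in distinct $W$-orbits, as one sees by putting $t=1$.

**3.1. Lemma.** *Let $g$ be a $W$-invariant rational function such that $g\prod_{\alpha\in\Delta^+}(1-x^\alpha)$ is a Laurent polynomial. Then so is $g$.*

*Proof:* As the roots are primitive, the factors $1-x^\alpha$ are pairwise non-associated primes. The reflection $s_\alpha$ fixes the divisor $x^\alpha=1$ pointwise, and it multiplies $(1-x^\alpha)g$ by $-x^{-\alpha}$. Therefore $(1-x^\alpha)g$ vanishes on this divisor. $\square$

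For $\eta\in\Lambda_1$ put $\beta_\eta:=\sum\Phi(\eta)-\sum\Delta(\eta)\in\Gamma$. By 2.1a) we have $\beta_\eta(\eta)=1$, and the following two expressions agree:
$$f_\eta:=\frac{\prod_{\omega\in\Phi(\eta)}(t_\omega^{-1}-x^{-\omega})}{\prod_{\alpha\in\Delta(\eta)}(1-x^{-\alpha})}=-x^{-\beta_\eta}\,\frac{\prod_{\omega\in\Phi(\eta)}(1-t_\omega^{-1}x^{\omega})}{\prod_{\alpha\in\Delta(\eta)}(1-x^{\alpha})}.\tag{1}$$
Clearly $w(f_\eta)=f_{w\eta}$. From 2.1c) we get the cut-off property
$$f_\eta(\bar\lambda)=0\qquad\text{if }\lambda\in\Lambda_+\text{ and }\lambda-\eta\notin\Lambda_+.\tag{2}$$

**3.2. Lemma.** *Let $\eta\in\Lambda_1$.*

*a) $\deg_\xi f_\eta\le0$ for all $\xi\in WC$.*

*b) $\deg_{-\xi}f_\eta\le0$ for all $\xi\in\Lambda_1$ different from $\eta$.*

*c) $\deg_{-\eta}(f_\eta+x^{-\beta_\eta})\le0$.*

*Proof:* With $a_-:=\max(-a,0)$ we have, for every $\xi$,
$$\deg_\xi f_\eta=\sum_{\omega\in\Phi(\eta)}\omega(\xi)_--\sum_{\alpha\in\Delta(\eta)}\alpha(\xi)_-.$$

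a) For small $s>0$, the number $|a+sb|$ equals $|a|-s|b|$ if $ab<0$, and $|a|+s|b|$ otherwise. Hence
$$J(\eta+s\xi)=J(\eta)+sJ(\xi)-2s\deg_\xi f_\eta=\ell(\eta+s\xi)-2s\deg_\xi f_\eta.$$
Now apply 2.3.

b) For $a,b\in\{0,\pm1\}$, the number $|a-b|$ equals $|a|+|b|-2$ if $ab>0$, and $|a|+|b|$ otherwise. Hence $J(\eta-\xi)=2-2\deg_{-\xi}f_\eta$. The vector $\eta-\xi$ is non-zero and is killed by $\ell$, so it is not in $WC$. By 2.3, $J(\eta-\xi)>0$. Thus the integer $\deg_{-\xi}f_\eta$ is less than $1$.

c) The last fraction in (1) differs from $1$ by a function with $\deg_{-\eta}\le-1$, whereas $\deg_{-\eta}x^{-\beta_\eta}=1$. $\square$

Different $\eta$ may have the same $\beta_\eta$. Let $\mathcal B$ be the *set* of all $\beta_\eta$, and put
$$\mathbf e:=\sum_{\beta\in\mathcal B}x^\beta,\qquad c:=\mathbf e^-(\varrho).$$

**3.3. Proposition.** *We have $\sum_{\eta\in\Lambda_1}f_\eta=c-\mathbf e^-$. For $\beta\in\mathcal B$ and $\xi\in\Lambda_1$, the value $\beta(\xi)$ is $1$ if $\beta=\beta_\xi$ and $0$ otherwise. In particular, $\sum\mathcal B=\ell$.*

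*Proof:* By 3.1, $g:=\sum f_\eta$ is a Laurent polynomial. Let $\xi\in\Lambda_1$. By 3.2,
$$\deg_\xi g\le0,\qquad\deg_{-\xi}(g+x^{-\beta_\xi})\le0.$$
So $x^{-\beta_\xi}$ occurs in $g$ with coefficient $-1$, and the exponents of all other monomials of $g$ vanish at $\xi$. This proves the second assertion. Since $\Lambda_1$ spans $V$, it also shows that $\sum\mathcal B=\ell$ and that $g+\mathbf e^-$ is constant. The constant is $c$, because $g(\varrho)=0$ by (2). $\square$

**Definition:** Let $M:=\{\gamma\in\Gamma\mid\gamma(\eta)\ge0\text{ for all }\eta\in\Lambda_1\}$ and $\mathcal R:=\mathbb F[M]^W$. The *$q$-difference Euler operator* is
$$E:=\mathbf e^-+\sum_{\eta\in\Lambda_1}f_\eta T_\eta=c+\sum_{\eta\in\Lambda_1}f_\eta\,(T_\eta-1).\tag{3}$$

We have $\mathbf e,x^\ell\in\mathcal R$ and $\mathcal R[x^{-\ell}]=\mathbb F[\Gamma]^W$. In particular, $\mathcal R$ separates $W$-orbits.

Let $M_+$ be the set of $\gamma\in M$ with $\gamma(\alpha^\vee)\ge0$ for all $\alpha\in\Delta^+$. It spans $\Gamma\otimes\mathbb R$, since any dominant $\gamma$ moves into $M_+$ after adding a multiple of $\ell$. The orbit sums $m_\gamma:=\sum_{\gamma'\in W\gamma}x^{\gamma'}$ with $\gamma\in M_+$ form a basis of $\mathcal R$.

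Write $\gamma'\le\gamma$ if $\gamma-\gamma'\in\mathbb N\Sigma$. All exponents of $m_\gamma$ are $\le\gamma$. By 2.2 we have $M\subseteq\mathbb N\Sigma$, so only finitely many elements of $M$ lie below a given one. Finally, put
$$n_\eta:=\sum\big(\Phi(\eta)\setminus\Phi^+\big)-\sum\big(\Delta(\eta)\setminus\Delta^+\big),\qquad c_\eta:=\prod_{\omega\in\Phi(\eta)\cap\Phi^+}t_\omega^{-1},$$
$$S:=\{\eta\in\Lambda_1\mid n_\eta=0\},\qquad\zeta:=\sum_{\eta\in S}\eta.$$

**3.4. Proposition.** *$E$ maps $\mathcal R$ to itself. For $\gamma\in M_+$,*
$$E(m_\gamma)=\Big(c+\sum_{\eta\in S}c_\eta(q^{-\gamma(\eta)}-1)\Big)m_\gamma+\sum_{\gamma'<\gamma}e_{\gamma\gamma'}m_{\gamma'}\tag{4}$$
*with $e_{\gamma\gamma'}\in\mathbb Z[q^{\pm1},t^{\pm1}]$.*

*Proof:* A Laurent polynomial lies in $\mathbb F[M]$ if and only if it has $\deg_{-\xi}\le0$ for all $\xi\in\Lambda_1$. Let $g\in\mathcal R$. Then $E(g)\in\mathbb F[\Gamma]^W$ by 3.1. Fix $\xi$ and use the second form of (3). The terms with $\eta\ne\xi$ have $\deg_{-\xi}\le0$ by 3.2b). The operator $T_\xi-1$ kills every $x^\gamma$ with $\gamma(\xi)=0$, so $\deg_{-\xi}(T_\xi-1)g\le-1$. As $\deg_{-\xi}f_\xi=1$, we conclude that $E(g)\in\mathcal R$.

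Now expand $f_\eta$ as a Laurent series in the variables $x^{-\omega}$, $\omega\in\Sigma$. From each factor belonging to a negative $\omega$ or $\alpha$ we pull out $-x^{-\omega}$ or $-x^{-\alpha}$. The signs cancel by 2.1b). So $f_\eta$ is $c_\eta x^{-n_\eta}$ times a power series over $\mathbb Z[t^{\pm1}]$ with constant term $1$. For $\xi\in C$ we have $n_\eta(\xi)=-\deg_\xi f_\eta\ge0$ by 3.2a). Hence $n_\eta\in\mathbb N\Sigma$, and (4) follows. $\square$

## 4. The degree

Formula (4) suggests giving $m_\gamma$ the degree $\gamma(\zeta)$. The next theorem ensures that this defines a filtration of the algebra $\mathcal R$ which is stable under $E$. For $z\in V_{\mathbb R}$ put $\|z\|:=\max_{\beta\in\mathcal B}\beta(z)$.

**4.1. Theorem.** *$\zeta\in\Lambda_+$ and $\|\zeta\|=1$.*

We prepare the proof by passing to $q=t=1$. Let $\varphi_\eta$ be $f_\eta$ at $t=1$. In this section $x^\gamma$ is regarded as the function $\exp\gamma(z)$ on $V_{\mathbb R}$. Consider the vector field
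$$\Theta:=\sum_{\eta\in\Lambda_1}\varphi_\eta\,\partial_\eta,$$
where $\partial_\eta$ is the derivative in direction $\eta$. It arises from $E$ by applying $-\partial/\partial q$ and putting $q=t=1$. By 3.4, it therefore acts on $\mathbb R[M]^W$, and
$$\Theta(m_\gamma)\in\gamma(\zeta)\,m_\gamma+\sum_{\gamma'<\gamma}\mathbb R\,m_{\gamma'}.\tag{5}$$

**4.2. Lemma.** *The vector field $\Theta$ is bounded and complete on $C^\circ$. The function $H:=\mathbf e-|\mathcal B|$ satisfies $\Theta H=H$.*

*Proof:* On $C^\circ$ the functions $\varphi_\eta$ are smooth, and they are positive by 2.1b). Their sum is $|\mathcal B|-\mathbf e^-\le|\mathcal B|$ by 3.3. So $\Theta$ is bounded.

The invariant function $\Pi:=\prod_{\omega\in\Psi}(1-x^{-\omega})$ vanishes on the boundary of $C$ and nowhere in $C^\circ$. We have
$$\frac{\Theta\Pi}{\Pi}=\sum_{\eta\in\Lambda_1}\varphi_\eta\sum_{\omega\in\Phi(\eta)}\frac{1+x^{-\omega}}{1-x^{-\omega}}.$$
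Each denominator $1-x^{-\omega}$ cancels against a factor in the numerator of $\varphi_\eta$. By 3.1, $\Theta\Pi/\Pi$ is a Laurent polynomial.

On a bounded time interval, an integral curve stays in a bounded set. Hence $\log|\Pi|$ stays bounded along it, and the curve remains in a compact subset of $C^\circ$. This proves completeness.

Finally, $\partial_\eta\mathbf e=x^{\beta_\eta}$ by 3.3, and $x^{\beta_\eta}\varphi_\eta=-\varphi_\eta^-$ by (1). Thus $\Theta H=-\sum\varphi_\eta^-=H$. $\square$

*Proof of Theorem 4.1:* Let $\theta_s$, $s\in\mathbb R$, be the flow of $\Theta$ on $C^\circ$. By (5), $\Theta$ is locally finite on $\mathbb R[M]^W$, with real eigenvalues. So for $g$ in this algebra,
$$g(\theta_sz)=\big(\exp(s\Theta)g\big)(z).\tag{6}$$
In particular $H(\theta_sz)=\exp(s)H(z)$. The elements of $\mathcal B$ are non-negative on $C$ and add up to $\ell$. Consequently
$$\exp\|z\|\le1+H(z)\le|\mathcal B|\exp\|z\|\qquad(z\in C),\tag{7}$$
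and $\|z\|\ge\ell(z)/|\mathcal B|$. Hence $Z:=\{z\in C\mid H(z)=1\}$ is compact.

For $\gamma\in M_+$, let $g_\gamma$ be the component of $m_\gamma$ in the generalized eigenspace of $\Theta$ for the eigenvalue $\gamma(\zeta)$. By (5), $g_\gamma$ equals $x^\gamma$ plus monomials with exponents $<\gamma$.

We first claim that
$$\gamma(\xi)\le\gamma(\zeta)\,\|\xi\|\qquad\text{for all }\gamma\in M_+,\ \xi\in C.\tag{8}$$
By continuity we may take $\xi\in C^\circ$. Let $n\to\infty$. Then $g_\gamma(n\xi)$ is asymptotic to $\exp(n\gamma(\xi))$. Put $s:=\log H(n\xi)$, so that $s=n\|\xi\|+O(1)$ by (7). The point $\theta_{-s}(n\xi)$ lies in $Z$. By (6), there are constants $K,N$, independent of $n$, with
$$|g_\gamma(n\xi)|\le K(1+s)^N\exp\big(s\gamma(\zeta)\big)$$
for large $n$. Comparing growth rates gives (8).

Now choose a basis $\gamma_1,\dots,\gamma_r$ of $\Gamma\otimes\mathbb R$ inside $M_+$ and put $\gamma:=\sum\gamma_i$. Pick $z\in C^\circ$ with $g_\gamma(z)\ne0$. By (6), $m_\gamma(\theta_sz)$ is a finite sum $\sum_aP_a(s)\exp(as)$ with real exponents $a$ and polynomials $P_a$. Here $P_{\gamma(\zeta)}(0)=g_\gamma(z)\ne0$. So for some $K'>0$ and all large $s$,
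$$K'\exp\big(s\gamma(\zeta)\big)\le m_\gamma(\theta_sz)\le|W|\exp\gamma(\theta_sz).$$

As $\Theta$ is bounded, $\theta_s(z)/s$ has a limit point $\xi\in C$ for $s\to\infty$. The last inequality shows $\gamma(\xi)\ge\gamma(\zeta)$. From (7) and $H(\theta_sz)=\exp(s)H(z)$ we get $\|\xi\|=1$. Therefore (8) gives $\gamma_i(\xi)\le\gamma_i(\zeta)$ for every $i$. All these inequalities must be equalities, so $\zeta=\xi$. Thus $\zeta\in C\cap\Gamma^\vee=\Lambda_+$ and $\|\zeta\|=1$. $\square$

**Definition:** The *degree* is $\deg:=\deg_\zeta$. We put $\mathcal R_{\le d}:=\{g\in\mathcal R\mid\deg g\le d\}$.

**4.3. Corollary.** *The space $\mathcal R_{\le d}$ is spanned by the $m_\gamma$ with $\gamma\in M_+$ and $\gamma(\zeta)\le d$, and it is stable under $E$. Moreover, $\deg\mathbf e=1$.*

*Proof:* Since $\zeta\in\Lambda_+$, the relation $\gamma'\le\gamma$ implies $\gamma'(\zeta)\le\gamma(\zeta)$. This gives $\deg m_\gamma=\gamma(\zeta)$ and, by (4), the stability. Finally, $\deg\mathbf e=\|\zeta\|$. $\square$

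## 5. Interpolation and Pieri rules

Let $\mathcal F_d$ be the space of functions on the finite set $\{\mu\in\Lambda_+\mid\ell(\mu)\le d\}$. The next lemma isolates the argument of [Kn2] Lemma 3.5. We shall use it twice.

**5.1. Lemma.** *Let $R$ be a space of functions on $\Lambda_+$, with values in a field, which restricts onto every $\mathcal F_d$. Let $X$ be an endomorphism of $R$ of the form*
$$(Xg)(\lambda)=a(\lambda)g(\lambda)+\sum_{\ell(\mu)<\ell(\lambda)}a(\lambda,\mu)g(\mu).$$
*Let $N_0,N_1,\dots$ be disjoint sets of scalars with $a(\lambda)\in N_{\ell(\lambda)}$. Let $R(n)$ be the sum of the generalized eigenspaces for eigenvalues in $N_n$, and assume $R=\bigoplus_nR(n)$. Then restriction $\bigoplus_{n\le d}R(n)\to\mathcal F_d$ is bijective.*

*Proof:* The same formula defines $X$ on $\mathcal F_d$, with eigenvalues in $N_0\cup\dots\cup N_d$. So restriction kills $R(n)$ for $n>d$, and our map is onto.

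Its kernel is $X$-stable. If it is not zero, it contains an eigenvector $g$. Choose $\lambda$ with $g(\lambda)\ne0$ and $\ell(\lambda)$ minimal. Then $\ell(\lambda)>d$, and the eigenvalue is $a(\lambda)\in N_{\ell(\lambda)}$. This is a contradiction. $\square$

We call $-\partial a/\partial q$, evaluated at $q=t=1$, the *level* of $a\in\mathbb C[q^{\pm1},t^{\pm1}]$. The diagonal entry in (4) has level $\gamma(\zeta)$. For $\mu\in\Gamma^\vee$, the level of $\mathbf e^-(\bar\mu)$ is $\sum_\beta\beta(\mu)=\ell(\mu)$.

**5.2. Theorem.** *a) For each $\lambda\in\Lambda_+$, exactly one $p_\lambda\in\mathcal R_{\le\ell(\lambda)}$ satisfies $p_\lambda(\bar\mu)=\delta_{\lambda\mu}$ for all $\mu\in\Lambda_+$ with $\ell(\mu)\le\ell(\lambda)$.*

*b) The $p_\lambda$ with $\ell(\lambda)\le d$ are a basis of $\mathcal R_{\le d}$. In particular, $\deg p_\lambda=\ell(\lambda)$.*

*c) $E(p_\lambda)=\mathbf e^-(\bar\lambda)\,p_\lambda$.*

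*Proof:* By density we may identify $g\in\mathcal R$ with the function $\mu\mapsto g(\bar\mu)$ on $\Lambda_+$. The algebra $\mathcal R$ separates these points, so it restricts onto each $\mathcal F_d$. By (2), $E$ has the form required in 5.1, with $a(\lambda)=\mathbf e^-(\bar\lambda)$.

Let $N_n$ be the set of elements of level $n$. By (4) and 4.3, $\mathcal R_{\le d}=\bigoplus_{n\le d}\mathcal R(n)$. Hence $\mathcal R_{\le d}\to\mathcal F_d$ is an $E$-equivariant isomorphism. This gives a). It also gives b), because the matrix $(p_\lambda(\bar\mu))$ is unitriangular. For c), note that the characteristic function $\mathbf 1_\lambda$ of $\{\lambda\}$ is an eigenvector of $E$ in $\mathcal F_{\ell(\lambda)}$, with eigenvalue $\mathbf e^-(\bar\lambda)$. $\square$

Let $\widehat{\mathcal D}$ be the algebra of formal sums $\sum_{\tau\in\Lambda}a_\tau T_\tau$ with rational coefficients, where $T_\tau a=T_\tau(a)T_\tau$. Products are defined, because $\Lambda$ has only finitely many elements with a given value of $\ell$. The *order* of a sum is the supremum of $\ell(\tau)$ over all $\tau$ with $a_\tau\ne0$. Elements of finite order are $q$-difference operators. Coefficients with an index outside $\Lambda$ are understood to be zero.

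For $\tau\in\Lambda\setminus\{0\}$ put
$$v_\tau:=T_\tau(\mathbf e^-)-\mathbf e^-=\sum_{\beta\in\mathcal B}(q^{\beta(\tau)}-1)x^{-\beta}.$$
The value of $v_\tau$ at any $\bar\mu$, $\mu\in\Gamma^\vee$, has level $-\ell(\tau)$, so it is not zero. Hence there is a unique $U=\sum u_\tau T_\tau\in\widehat{\mathcal D}$ with
$$u_0=1,\qquad EU=U\mathbf e^-.\tag{9}$$
Indeed, the second equation is the recursion
$$u_\tau=v_\tau^{-1}\sum_{\eta\in\Lambda_1}f_\eta\,T_\eta(u_{\tau-\eta}).\tag{10}$$
The invertible element $U$ is our substitute for $\exp L^0$. For the classical series, (10) corresponds to a known recursion for binomial coefficients; see the appendix of [Ok1], and [CS] for related formulas.

**5.3. Theorem.** *Let $\lambda,\mu\in\Lambda_+$.*

*a) $p_\lambda(\bar\mu)=u_{\mu-\lambda}(\bar\mu)$. In particular, $p_\lambda(\bar\mu)=0$ unless $\mu-\lambda\in\Lambda$.*

*b) For $0\ne h\in\mathcal R$ write $Y_h:=U^{-1}hU=\sum a^h_\tau T_\tau$. The $a_\tau^h$ are regular at all $\bar\nu$, $\nu\in\Gamma^\vee$, and*
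$$h\,p_\mu=\sum_{\nu\in\Lambda_+}a^h_{\nu-\mu}(\bar\nu)\,p_\nu.\tag{11}$$

*c) The order of $Y_h$ is $\deg h$.*

*Proof:* Let $\mathcal A\subseteq\widehat{\mathcal D}$ consist of the sums with the following two properties. All $a_\tau$ are regular at all $\bar\nu$, $\nu\in\Gamma^\vee$. Moreover, $a_\tau(\bar\nu)=0$ whenever $\nu\in\Lambda_+$ and $\nu-\tau\notin\Lambda_+$.

In a product of two such sums, the coefficient of $T_\tau$ takes at $\bar\nu$ the value $\sum_{\tau'}a_{\tau'}(\bar\nu)\,a'_{\tau-\tau'}(\overline{\nu-\tau'})$. This shows that $\mathcal A$ is a subalgebra, and that it acts on all functions on $\Lambda_+$ by
$$(Xg)(\nu)=\sum_{\tau:\ \nu-\tau\in\Lambda_+}a_\tau(\bar\nu)\,g(\nu-\tau).$$
For elements of finite order, this is compatible with the usual action on Laurent polynomials. We have $E\in\mathcal A$ by (2), and $U\in\mathcal A$ by induction from (10). Hence also $U^{-1}=\sum_n(1-U)^n\in\mathcal A$.

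By (9), $U\mathbf 1_\lambda$ is an eigenfunction of $E$ with eigenvalue $\mathbf e^-(\bar\lambda)$. So is $p_\lambda$, and the two agree wherever $\ell(\nu)\le\ell(\lambda)$. If their difference were non-zero, the last step in the proof of 5.1 would show that its eigenvalue has level $>\ell(\lambda)$. Therefore
$$U\mathbf 1_\lambda=p_\lambda,\tag{12}$$
which is a).

Expand $hp_\mu=\sum c'_\nu p_\nu$ and apply $U^{-1}$. We get $Y_h\mathbf 1_\mu=\sum c'_\nu\mathbf 1_\nu$, which is b).

Since $\deg(hp_\mu)=\deg h+\ell(\mu)$, Theorem 5.2b) shows that the largest value of $\ell(\nu-\mu)$ with $c'_\nu\ne0$ is $\deg h$. So the order is at least $\deg h$. If $\ell(\tau)>\deg h$, then $a^h_\tau$ vanishes at all $\bar\nu$ with $\nu\in\Lambda_+\cap(\tau+\Lambda_+)$. By density it is zero. $\square$

## 6. Construction of the commuting operators

We convert $Y_h$ into the desired operator by an antiautomorphism of $\widehat{\mathcal D}$. It is modelled on the substitution $z\mapsto-z$ and the virtual dimensions of [Kn2] §5.

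Define rational functions $\psi_n(y;a)$, $n\in\mathbb Z$, by
$$\psi_1(y;a):=\frac{1-a^{-1}y}{1-qa^{-1}y^{-1}},\qquad\psi_{m+n}(y;a)=\psi_m(y;a)\,\psi_n(q^{-m}y;a).$$
Explicitly, $\psi_n=\prod_{i=0}^{n-1}\psi_1(q^{-i}y;a)$ for $n\ge0$, and $\psi_n=\prod_{i=n}^{-1}\psi_1(q^{-i}y;a)^{-1}$ for $n<0$. In particular, $\psi_{-1}(y;a)=\psi_1(y^{-1};a)$. Put
$$\kappa_\tau:=\frac{\prod_{\omega\in\Phi^+}\psi_{\omega(\tau)}(x^\omega;t_\omega)}{\prod_{\alpha\in\Delta^+}\psi_{\alpha(\tau)}(x^\alpha;1)},\qquad\sigma\Big(\sum_\tau a_\tau T_\tau\Big):=\sum_\tau\kappa_\tau\,T_\tau(a_\tau^-)\,T_\tau.$$

**6.1. Lemma.** *The map $\sigma$ reverses products and fixes $U_1:=\sum_{\eta\in\Lambda_1}u_\eta T_\eta$.*

*Proof:* The operators $T'_\tau:=\kappa_\tau T_\tau$ satisfy $T'_\tau T'_{\tau'}=T'_{\tau+\tau'}$, and $\sigma(aT_\tau)$ is the product $T'_\tau\cdot a^-$. Using $T_\tau(b)^-=T_{-\tau}(b^-)$ we find
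$$\sigma(aT_\tau\cdot bT_{\tau'})=T'_{\tau'}\cdot T'_\tau\cdot T_{-\tau}(b^-)\,a^-=T'_{\tau'}\cdot b^-\cdot T'_\tau\cdot a^-=\sigma(bT_{\tau'})\,\sigma(aT_\tau).$$

By 3.3 we have $v_\eta=(q-1)x^{-\beta_\eta}$. Thus (10) and (1) give
$$u_\eta=\frac1{1-q}\,\frac{\prod_{\omega\in\Phi(\eta)}(1-t_\omega^{-1}x^\omega)}{\prod_{\alpha\in\Delta(\eta)}(1-x^\alpha)}.$$
The formula for $\psi_{-1}$ and the equality $t_\omega=t_{-\omega}$ yield
$$\kappa_\eta=\frac{\prod_{\omega\in\Phi(\eta)}\psi_1(x^\omega;t_\omega)}{\prod_{\alpha\in\Delta(\eta)}\psi_1(x^\alpha;1)}=\frac{u_\eta}{T_\eta(u_\eta^-)}.$$
So $\sigma$ fixes each $u_\eta T_\eta$. $\square$

**6.2. Proposition.** *$\sigma(U)=U$.*

*Proof:* By 4.3 and 5.3c), $Y_{\mathbf e}$ has order one. The terms of $U$ with $\ell(\tau)\le1$ are $1+U_1$. Hence $Y_{\mathbf e}=\mathbf e+[\mathbf e,U_1]$. By 6.1,
$$\sigma(Y_{\mathbf e})=\mathbf e^-+[U_1,\mathbf e^-]=\mathbf e^-+\sum_{\eta\in\Lambda_1}u_\eta v_\eta T_\eta=E.$$
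Applying $\sigma$ to $UY_{\mathbf e}=\mathbf eU$, we obtain $E\,\sigma(U)=\sigma(U)\,\mathbf e^-$. The coefficient of $T_0$ in $\sigma(U)$ is $1$. So $\sigma(U)$ solves (9), whose solution is unique. $\square$

We arrive at the main result.

**6.3. Theorem.** *Assume **C1**–**C8**. For $h\in\mathcal R$ put $D_h:=U\,h^-\,U^{-1}$.*

*a) If $h\ne0$, then $D_h$ is a $q$-difference operator of order $\deg h$. Explicitly,*
$$D_h=\sum_{\tau\in\Lambda,\ \ell(\tau)\le\deg h}b^h_\tau\,T_\tau,\qquad b_\tau^h=\kappa_\tau\,T_\tau\big((a^h_\tau)^-\big).$$

*b) The assignment $h\mapsto D_h$ is an injective homomorphism of algebras with $D_{\mathbf e}=E$. Its image is commutative and has transcendence degree $\operatorname{rank}\Gamma$.*

*c) Each $D_h$ preserves all spaces $\mathcal R_{\le d}$, and*
$$D_h(p_\lambda)=h(\bar\lambda^{-1})\,p_\lambda\qquad\text{for all }\lambda\in\Lambda_+.$$
*The joint eigenspaces in $\mathcal R$ are the lines $\mathbb Fp_\lambda$.*

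*Proof:* By 6.2 we have $\sigma(Y_h)=\sigma(U)\,h^-\,\sigma(U)^{-1}=D_h$. So a) follows from 5.3c).

The map in b) is a homomorphism by construction, and it is injective because $b^h_0=h^-$. Equation (9) says $D_{\mathbf e}=E$. The transcendence degree is that of $\mathcal R[x^{-\ell}]=\mathbb F[\Gamma]^W$.

By (12), $D_hp_\lambda=U(h^-\mathbf 1_\lambda)=h(\bar\lambda^{-1})p_\lambda$ as functions on $\Lambda_+$. Since $D_h\in\mathcal A$ has finite order, density turns this into an identity of rational functions. The remaining assertions follow from 5.2b) and the fact that $\mathcal R$ separates the points $\bar\lambda^{-1}$. $\square$

By [Kn2] Theorem 7.2, the structure of every multiplicity free space satisfies **C1**–**C8**. So Theorems 5.2 and 6.3 apply to all of them.

## 7. Further analysis of the operators

We start with the $q$-analogues of [Kn4] Corollaries 4.4 and 4.6. The idea of evaluating the difference equations at one special point is used in [Ok1] and [Kn4].

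**7.1. Theorem.** *For $\lambda\in\Lambda_+$, the value $p_\lambda(\varrho^{-1})$ equals*
$$d_\lambda:=\prod_{\omega\in\Phi^+}\prod_{i=0}^{\omega(\lambda)-1}\frac{1-q^{-i}t_\omega^{-1}\varrho^{-\omega}}{1-q^{i+1}t_\omega^{-1}\varrho^{\omega}}\ \prod_{\alpha\in\Delta^+}\prod_{i=0}^{\alpha(\lambda)-1}\frac{1-q^{i+1}\varrho^{\alpha}}{1-q^{-i}\varrho^{-\alpha}}\ne0.$$
*Moreover, $p_\lambda(\bar\mu^{-1})/d_\lambda=p_\mu(\bar\lambda^{-1})/d_\mu$ for all $\lambda,\mu\in\Lambda_+$.*

*Proof:* At $x=\varrho^{-1}$, the function $\kappa_\tau$ is a product of fractions as displayed, with $i\in\mathbb Z$, and of their inverses. Comparing degrees in $t$ and $q$, we see that a binomial vanishes only if it is $1-q^{i+1}t_\omega^{-1}\varrho^\omega$ with $\omega\in\Sigma$ and $i=-1$. This one occurs exactly when $\omega(\tau)<0$, and then it is in the numerator. So $\kappa_\tau(\varrho^{-1})$ equals $d_\tau\ne0$ for $\tau\in\Lambda_+$, and it is zero otherwise.

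Take $h=p_\lambda$. By 6.3a), $b^h_\tau(\varrho^{-1})=\kappa_\tau(\varrho^{-1})\,a^h_\tau(\bar\tau)$. Since $p_0=1$, equation (11) gives $a^h_\tau(\bar\tau)=\delta_{\lambda\tau}$ for $\tau\in\Lambda_+$. Hence $(D_hg)(\varrho^{-1})=d_\lambda\,g(\bar\lambda^{-1})$ for all $g\in\mathcal R$. With $g=p_\mu$ this reads
$$p_\lambda(\bar\mu^{-1})\,p_\mu(\varrho^{-1})=d_\lambda\,p_\mu(\bar\lambda^{-1}).$$
The case $\mu=0$ is the first assertion. The second then follows. $\square$

Let $g^{\rm top}$ be the part of highest degree of a Laurent polynomial $g\ne0$, and extend this multiplicatively to rational functions. In the classical series, the $p_\lambda^{\rm top}$ are multiples of the Macdonald polynomials ([Kn1], [Sa]). The following result gives a counterpart for every structure.

**7.2. Proposition.** *All $b_\tau^h$ have degree $\le0$. The operators $D^{\rm top}_h:=\sum_{\deg b^h_\tau=0}(b^h_\tau)^{\rm top}\,T_\tau$ commute, and $D_h^{\rm top}(p_\lambda^{\rm top})=h(\bar\lambda^{-1})\,p_\lambda^{\rm top}$.*

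*Proof:* Suppose $m:=\max_\tau\deg b^h_\tau>0$. As $D_h$ does not raise degrees,
$$\sum_{\deg b^h_\tau=m}(b^h_\tau)^{\rm top}\,T_\tau(g^{\rm top})=0\qquad\text{for all }0\ne g\in\mathcal R.$$
The $g^{\rm top}$ form a multiplicative monoid. The $T_\tau$ are pairwise distinct characters of it, because $m_\gamma^{\rm top}$ contains $x^\gamma$ and $M_+$ spans $\Gamma\otimes\mathbb R$. This contradicts the linear independence of characters. The other assertions follow from 6.3 by taking parts of highest degree. $\square$

Next we specialize the parameters. Let $q_0$ and the entries of $t_0$ be non-zero complex numbers.

**7.3. Theorem.** *Assume that $q_0$ is not a root of unity.*

*a) For $h\in\mathbb C[M]^W$, the operators $D_h$ can be specialized at $(q_0,t_0)$. The specialized operators commute and preserve $\mathbb C[M]^W$.*

*b) If the specialized points $\bar\lambda$, $\lambda\in\Lambda_+$, lie in distinct $W$-orbits, then all $p_\lambda$ can be specialized, and 5.2 and 6.3c) hold over $\mathbb C$. Otherwise, the interpolation problem in 5.2a) has no solution for some $\lambda$.*

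*Proof:* Let $(A,\mathfrak m)$ be the local ring of $\mathbb C[q^{\pm1},t^{\pm1}]$ at $(q_0,t_0)$. Let $A'$ be the localization of $A[\Gamma]$ at the prime ideal $\mathfrak mA[\Gamma]$. It is stable under the $T_\tau$ and contains the $f_\eta$. Each $v_\tau$ is a unit of $A'$, because some $\beta(\tau)$ is positive and $q_0$ is not a root of unity. By (10), the coefficients of $U$, $U^{-1}$ and $D_h$ lie in $A'$. Since $A$ is factorial, Gauss' lemma gives $A'\cap\mathbb F[\Gamma]=A[\Gamma]$. So $D_h$ preserves $\mathcal R_A:=A[M]^W$. This proves a).

Assume that the orbits are distinct, and fix $d$. Choose $h\in\mathbb C[M]^W$ such that the values $h(\bar\lambda^{-1})$ with $\ell(\lambda)\le d$ are distinct modulo $\mathfrak m$. The spectral projections of $D_h$ on $\mathcal R_{\le d}$ are then polynomials in $D_h$ over $A$. As $d$ is arbitrary, it follows that $\mathcal R_A=\bigoplus_\lambda(\mathbb Fp_\lambda\cap\mathcal R_A)$. Each summand is finitely generated projective of rank one, hence free. Let $P_\lambda$ be a generator.

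Modulo $\mathfrak m$, the $P_\lambda$ form a basis of $\mathbb C[M]^W$. This algebra restricts onto the complex valued functions on $\{\mu\in\Lambda_+\mid\ell(\mu)\le d\}$, while the $P_\lambda$ with $\ell(\lambda)>d$ restrict to zero. So the triangular matrix $(P_\lambda(\bar\mu))_{\ell(\lambda),\ell(\mu)\le d}$ is invertible modulo $\mathfrak m$. Thus $P_\lambda(\bar\lambda)$ is a unit, and the $p_\lambda=P_\lambda/P_\lambda(\bar\lambda)$ form an $A$-basis of $\mathcal R_A$. Now 5.2 and 6.3c) can be reduced modulo $\mathfrak m$.

Conversely, suppose $\bar\lambda\in W\bar\mu$ with $\lambda\ne\mu$ and $\ell(\mu)\le\ell(\lambda)$. Then no invariant function takes the values prescribed for $p_\lambda$. $\square$

## 8. The ninth axiom and the limit $q\to1$

**8.1. Theorem.** *Axioms **C1**–**C8** imply **C9**.*

*Proof:* Fix $\rho\in V_0\cap C^\circ$. By 2.2, Knop's Euler operator is
$$E^0:=\ell-L^0=\ell(\rho)+\sum_{\eta\in\Lambda_1}f^0_\eta\,(1-T_\eta).$$
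It preserves $\mathcal P^W$, by the argument at the start of the proof of 2.2. Since $f_\eta^0$ has degree one, $E^0$ does not raise the ordinary degree. On leading forms it acts as $\ell(\rho)+\Theta^0$. Here $\Theta^0:=\sum\varphi_\eta^0\partial_\eta$, and $\varphi^0_\eta$ is $f^0_\eta$ at $k=0$.

By 2.2 we have $\Theta^0\ell=\ell$. So integral curves of $\Theta^0$ in $C^\circ$ are bounded on bounded time intervals. For $\Pi^0:=\prod_{\omega\in\Psi}\omega$, the function
$$\frac{\Theta^0\Pi^0}{\Pi^0}=\sum_{\eta\in\Lambda_1}\varphi^0_\eta\sum_{\omega\in\Phi(\eta)}\frac2\omega$$
is invariant, and its denominator divides $\prod\Delta^+$. Hence it is a polynomial. As in 4.2, it follows that $\Theta^0$ is complete on $C^\circ$.

Let $0\ne g\in\mathcal P^W$ be homogeneous of degree $n$ with $\Theta^0g=ag$. The function $g/\ell^n$ is bounded on $C^\circ$. The flow multiplies it by $\exp((a-n)s)$, for all $s\in\mathbb R$. This forces $\operatorname{Re}a=n$.

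Now apply 5.1 to $E^0$ and $R=\mathcal P^W$, regarding $g$ as the function $\mu\mapsto g(\rho+\mu)$. The points $\rho+\mu$ are Zariski dense and lie in distinct orbits, and $E^0$ has the required form by 2.1c). Take $N_n:=\{a\in\mathbb C\mid\operatorname{Re}a=\ell(\rho)+n\}$. We have just seen that $\bigoplus_{n\le d}R(n)$ is the space of invariants of degree $\le d$. So this space maps bijectively onto $\mathcal F_d$.

For $d=\ell(\lambda)$ we obtain existence and uniqueness of $p^0_\lambda$. Injectivity for $d=\ell(\lambda)-1$ shows that its degree is exactly $\ell(\lambda)$. $\square$

Thus **C9** can be dropped from the hypotheses of [Kn2] and [Kn4].

To compare the two theories, let $\rho\in V_0$ and substitute
$$q=\exp\varepsilon,\qquad t_\omega=\exp(\varepsilon k_\omega),\qquad x^\gamma=\exp\big(\varepsilon\gamma(z)\big)\qquad(\varepsilon>0).$$
Then $T_\tau$ becomes the additive shift, and $\bar\mu$ corresponds to $z=\rho+\mu$.

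**8.2. Theorem.** *a) Let $h^0\in\mathcal P^W$ be homogeneous of degree $n$. There is $h\in\mathbb C[M]^W$ such that, for $\varepsilon\to0$, the coefficients of $\varepsilon^{-n}D_h$ converge to those of $D^0_{h^0}$ at every $z$ where no root takes an integral value.*

*b) If $\rho\in V_0\cap C^\circ$, then $p_\lambda$ is defined for all $\varepsilon>0$ and converges to $p^0_\lambda(z)$ for $\varepsilon\to0$.*

*Proof:* a) At the points in question,
$$f_\eta=\varepsilon f^0_\eta+O(\varepsilon^2),\qquad v_\tau=\varepsilon\,\ell(\tau)+O(\varepsilon^2).$$
By (10), each $u_\tau$ has a limit $u^0_\tau$, and $\ell(\tau)u^0_\tau=\sum f^0_\eta T_\eta(u^0_{\tau-\eta})$. This is the recursion for the coefficients of $\exp L^0$.

Write $h^0$ as a polynomial in the $\omega\in\Sigma$ and replace each $\omega$ by $1-x^\omega$. Average over $W$ and multiply by a large power of $x^\ell$. The result is an element $h\in\mathbb C[M]^W$ with $h^-=\varepsilon^nh^0(z)+O(\varepsilon^{n+1})$. Hence $\varepsilon^{-n}D_h$ tends to $\exp(L^0)\,h^0\exp(-L^0)=D^0_{h^0}$.

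b) The points $\varepsilon(\rho+\mu)$ are real, dominant and distinct, so 7.3b) applies. Evaluating 5.2c) at $\bar\mu$ gives
$$\big(\mathbf e^-(\bar\lambda)-\mathbf e^-(\bar\mu)\big)\,p_\lambda(\bar\mu)=\sum_{\eta:\ \mu-\eta\in\Lambda_+}f_\eta(\bar\mu)\,p_\lambda(\overline{\mu-\eta}).$$
After division by $\varepsilon$, the coefficients tend to $\ell(\mu-\lambda)$ and $f^0_\eta(\rho+\mu)$. These are the coefficients of the equation $E^0p^0_\lambda=\ell(\rho+\lambda)p^0_\lambda$ at $\rho+\mu$. By induction on $\ell(\mu)$, we get $p_\lambda(\bar\mu)\to p^0_\lambda(\rho+\mu)$ for all $\mu\in\Lambda_+$.

By Cramer's rule, the coefficients of $p_\lambda$ are meromorphic in $\varepsilon$. So there is a Laurent expansion $p_\lambda=\sum_{j\ge-N}\varepsilon^jg_j(z)$ with $g_j\in\mathcal P$. Since $\rho+\Lambda_+$ is Zariski dense, $g_j=0$ for $j<0$ and $g_0=p^0_\lambda$. $\square$

## 9. Tables

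The structures of indecomposable saturated multiplicity free spaces are listed in [Kn2] §8. We keep the labels and coordinates used there and record the new data $\mathcal B$ and $\zeta$. Nothing above depends on this list.

The set $\mathcal B$ is the union of the orbits $W\beta_\eta$ with $\eta\in\Sigma_1^\vee$. In finding $S$ it helps that $|S|=|\mathcal B|$. This follows by comparing constant terms in 3.3 at $t=1$, using the expansion from the proof of 3.4.

| Case | $\mathcal B$ | $\zeta$ |
|---|---|---|
| I | $z_1,\dots,z_n$ | $e_1+\dots+e_n$ |
| II | $z_i$ ($i$ even), $\ \sum_i(-1)^{i-1}z_i$ | $2e_1+e_2+\dots+e_{2\lfloor n/2\rfloor}$ |
| III, $n$ even | $z_i$ ($i<n$ odd), $\ \sum_i(-1)^{i-1}z_i$ | $e_1+\dots+e_{n-1}$ |
| III, $n$ odd | $z_i$ ($i<n$ odd), $\ \sum_i(-1)^{i-1}z_i$ | $e_1+\dots+e_{n-1}-e_{n+1}$ |
| IVa | $z_1+z_3,\ z_1+z_5,\ z_3+z_5$ | $\frac12(1,1,1,1,1,1,-3)$ |
| IVb | $\frac12(z_1\pm z_2\pm z_4\pm z_6)$, odd number of minus signs | $(2,0,0,0,0,0)$ |
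| IVc | $z_1+z_3,\ z_1+z_5,\ z_3+z_5$ | $\frac12(1,1,1,1,1)$ |
| V, $b>1$ | $z_1\pm z_a,\ z'_1\pm z'_b$ | $\sum_{i<a}e_i+\sum_{i<b}e'_i$ |
| V, $a>b=1$ | $z_1\pm z_a,\ 2z'_1$ | $\sum_{i<a}e_i+\frac12(e'_1+e'')$ |
| VIa | $z_1\pm z_3$ | $(1,1,0)$ |
| VIb | $z_1\pm z_4$ | $(1,1,1,0)$ |

Case V with $a=b=1$ is isomorphic to Case II with $n=3$.

**Examples:** Write $x_i:=x^{z_i}$. In Cases I and II, let $r$ be the parameter of $z_1-z_2$ and $s$ that of $z_n$. Then $\bar\lambda$ has the coordinates $q^{\lambda_i}r^{n-i}s$.

1. In Case I, $\mathcal R$ is the ring of symmetric polynomials with its usual degree. Up to scaling, the $p_\lambda$ are the interpolation Macdonald polynomials.

2. In Case II, $\mathcal R$ is generated by the monomial $x_1x_2^{-1}x_3x_4^{-1}\cdots$ and the polynomials which are separately symmetric in the odd and in the even variables. For $n=3$,
$$\mathcal R=\mathbb F\big[x_1x_3/x_2,\ x_2,\ x_1+x_3\big],$$
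with generators of degrees $1,1,2$. The polynomials $p_{(1,0,0)}$, $p_{(1,1,0)}$ and $p_{(1,1,1)}$ are multiples of
$$x_1x_3/x_2-rs,\qquad x_2-rs,\qquad(x_1-s)(x_3-s).$$

3. Case VIa belongs to $Spin_9\times\mathbb C^*$ acting on $\mathbb C^{16}$, and to $Sp_{2p}\times GL_2$ acting on $\mathbb C^{2p}\otimes\mathbb C^2$ for $p\ge2$. Here
$$\mathcal R=\mathbb F\big[x_1(x_3+x_3^{-1}),\ x_1^2,\ x_1(x_2+x_2^{-1})\big],$$
again with degrees $1,2,2$. There are three parameters besides $q$.
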